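\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathrm d}

\title[The Exact Concavity Depth of the Riemann $\Xi$ Kernel]{The Exact Concavity Depth of the Riemann $\Xi$ Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be the theta kernel whose Fourier transform is the Riemann $\Xi$-function. Starting from $f_0(t)=\Phi(\sqrt t)$, form the iterated Laguerre expressions $f_{k+1}=f_k'^2-f_kf_k''$. Csordas and Varga proved that $f_0$ is log-concave, and Planat and Sol\'e recently proved the same for $f_1$. We determine how far this hierarchy extends. Both $f_2$ and $f_3$ are strictly log-concave on $[0,\infty)$, whereas $f_4$ is strictly log-convex near the origin. On $[1,\infty)$ every $f_k$ is strictly log-concave. We also show that the kernel $\Phi(\sqrt{a+b})$ has the reverse-rule sign pattern up to order four, but not five. Near the origin, the proof combines Romik's expansion of $\theta_3$ with the Schwarz lemma in a M\"obius coordinate. Away from the origin, it uses a Laplace representation of the first theta summand.
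\end{abstract}

\maketitle

\section{The concavity hierarchy and the main theorem}
Up to normalization, the Riemann $\Xi$-function is the cosine transform of
\begin{equation}\label{eq:Phi}
 \Phi(r)=\sum_{m=1}^{\infty}\pi m^2\bigl(2\pi m^2e^{4r}-3\bigr)\exp\bigl(5r-\pi m^2e^{4r}\bigr).
\end{equation}
This function is holomorphic and even in $|\Im r|<\pi/8$, and positive for real $r$ \cite[Theorem~4.1]{Csordas2015}. Hence $s(t)=\Phi(\sqrt t)$ is analytic on $[0,\infty)$. Define
\begin{equation}\label{eq:fk}
 f_0=s,\qquad f_{k+1}=f_k'^2-f_kf_k''.
\end{equation}
We say that \emph{concavity of level $k+1$} holds at $t$ if
\begin{equation}\label{eq:level}
 \boxed{\qquad f_k(t)>0\quad\text{and}\quad(\log f_k)''(t)<0.\qquad}
\end{equation}
Level one for all $t>0$ is due to Csordas and Varga \cite{CV1988}. Level two was conjectured by Csordas and Dimitrov \cite[Problem~3.3]{CD2000}, restated in \cite[Open Problem~4.14]{Csordas2015}, and proved by Planat and Sol\'e \cite{PS2026}. We know of no earlier result on the higher levels. Our main theorem says that exactly four levels hold on the whole half-line.

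\begin{theorem}[Exact concavity depth]\label{thm:main}
For the kernel \eqref{eq:Phi} the following hold.
\begin{enumerate}
\item[(i)] The inequalities \eqref{eq:level} hold for $k=0,1,2,3$ and every $t\ge0$.
\item[(ii)] The function $f_4$ is positive on $[0,\infty)$, but $(\log f_4)''(0)>0$. Thus level five fails for all sufficiently small $t\ge0$.
\item[(iii)] The inequalities \eqref{eq:level} hold for every $k\ge0$ and every $t\ge1$.
\end{enumerate}
\end{theorem}

Part (ii) contrasts with the discrete situation: Liu and Mao \cite{LM2026} proved that the Taylor coefficients of $\xi(\frac12+\sqrt x)$ are infinitely log-concave. Two other hierarchies attached to $\Phi$ are known to break down. They are the Laguerre inequalities for the derivatives $\Phi^{(n)}$ \cite{Sra2026} and the P\'olya frequency conditions for $\Phi$ \cite{Mich2026}. Both are formed in the variable $r$ rather than $t=r^2$, and they are different from \eqref{eq:level}.

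Like the first proof in \cite{PS2026}, our proof of (i) joins a local expansion to an estimate of the first theta summand and its tail. Level four involves eight derivatives of $s$, and we treat the two ranges as follows.
\begin{enumerate}
\item[(I)] For $t\le1/16$, we expand the curvature of $\log s$ in a M\"obius coordinate. Seventeen coefficients and a crude bound on a large disc reduce the problem to fifteen evaluations of an explicit rational expression.
\item[(II)] For $t\ge1/16$, we separate P\'olya's hyperbolic-cosine term from the first summand. The curvature of what remains is completely monotone up to a very small error.
\end{enumerate}
The theorem and the certificates of \cite{PS2026} are not used. Parts (ii) and (iii) are proved in Sections~\ref{sec:five} and~\ref{sec:all}.

\section{Equivalent curvature quantities}
Put
\[
 x=8t,\qquad L=4\sqrt t=\sqrt{2x}.
\]
From now on primes denote $x$-derivatives, so that $\D/\D x=L^{-1}\partial_L$. Where $f_k>0$, let $u_k=-(\log f_k)''$. Then $f_{k+1}=64f_k^2u_k$, and where $u_k>0$ we have
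\begin{equation}\label{eq:rec}
 \boxed{\qquad u_{k+1}=2u_k-(\log u_k)''.\qquad}
\end{equation}
The first $k+1$ levels therefore hold exactly where $u_0,\dots,u_k$ are positive.

Write $u=u_0$, $\lambda=\log u$ and $v=u_1=2u-\lambda''$. Set
\[
 \alpha=v',\qquad\beta=-v'',\qquad N=2v^3+\alpha^2+v\beta .
\]
By \eqref{eq:rec},
\begin{equation}\label{eq:u23}
 u_2=\frac N{v^2}\ge2v+\frac\beta v,\qquad u_3=4v-(\log N)''.
\end{equation}
Moreover $N'=6v^2\alpha-\alpha\beta-vv'''$ and $N''=12v\alpha^2-6v^2\beta+\beta^2-vv^{(4)}$. Completing a square with a real constant $\mu$ gives
\begin{equation}\label{eq:square}
 u_3=\Bigl(\frac{N'}N+\mu\Bigr)^2+\frac vN\,S_\mu,
\end{equation}
where $\omega=2\mu v'''+v^{(4)}$ and
\begin{equation}\label{eq:S}
 S_\mu=8v^3-2\mu^2v^2+(10v-\mu^2)\beta-8\alpha^2-12\mu v\alpha-\frac{(\beta-\mu\alpha)^2}v+\omega .
\end{equation}
We shall take $\mu=5/2$ for $x\le1/8$ and $\mu=0$ afterwards.

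To split off the first theta summand, put $y=\pi e^L$ and $z=3/(2y)$. Then
\begin{equation}\label{eq:split}
\begin{gathered}
 s=2\pi^2e^{9L/4-y}(1-z)(1+\varepsilon),\\
 \varepsilon=\sum_{m\ge2}m^2\Bigl(1+\frac{m^2-1}{1-z}\Bigr)e^{-(m^2-1)y}.
\end{gathered}
\end{equation}
Hence, for $x\ne0$,
\begin{equation}\label{eq:usplit}
 u=M+\chi''-\ell'',
\end{equation}
with
\[
 M=(2\pi\cosh L)'',\qquad\chi=-\tfrac94L-\pi e^{-L}-\log(1-z),\qquad\ell=\log(1+\varepsilon).
\]
The function $M$ is entire in $x$, and
\begin{equation}\label{eq:M}
 M^{(j)}(x)=2\pi\sum_{n\ge0}\frac{x^n}{n!\,(2n+2j+3)!!}.
\end{equation}

\section{Local lemma: the range $0\le t\le1/16$}
\begin{proposition}[Local range]\label{prop:local}
For $0\le x\le1/2$ we have $u_0,u_1,u_3>0$ and $u_2>u_0$.
\end{proposition}

We work in the coordinate
\[
 \eta=\frac x{1+x},\qquad\frac{\D}{\D x}=(1-\eta)^2\frac{\D}{\D\eta}.
\]

\subsection{Taylor coefficients}
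Let $\theta_3(X)=\sum_{m\in\mathbb Z}e^{-\pi m^2X}$. Romik \cite[Theorem~2]{Romik2020} proved that, for $|Z|<1$,
\[
 \frac1{\sqrt{1+Z}}\,\theta_3\Bigl(\frac{1-Z}{1+Z}\Bigr)=\theta_3(1)\sum_{n\ge0}h_nZ^{2n},\qquad h_n=\frac{d(n)p^n}{(2n)!}.
\]
Here $p=\Gamma(1/4)^8/(128\pi^4)=2.3946339747463\ldots$, and the integers
\[
 d(n)=1,\ 1,\ -1,\ 51,\ 849,\ -26199,\ 1341999,\ \dots
\]
are tabulated for $n\le20$ in the appendix of \cite{Romik2020}. Termwise differentiation shows that $\Phi(L/4)=(\partial_L^2-\frac1{16})[e^{L/4}\theta_3(e^L)]$. With $w=\tanh^2(L/2)$, the bracket equals $\theta_3(1)(1-w)^{1/4}\sum h_nw^n$. Therefore
\begin{equation}\label{eq:wseries}
\begin{gathered}
 s=\tfrac14\theta_3(1)(1-w)^{5/4}\sum_{n\ge0}k_nw^n,\\
 k_n=(2n+1)(2n+2)h_{n+1}-(2n+\tfrac12)(2n+\tfrac32)h_n.
\end{gathered}
\end{equation}
Take the formal logarithm, substitute $w=\tanh^2\sqrt{x/2}$, differentiate twice, and put $x=\eta/(1-\eta)$. This gives the first of the expansions
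\[
 u=\sum_{n\ge0}c_n\eta^n,\qquad\lambda=\log c_0+\sum_{n\ge1}l_n\eta^n,
\]
and the second follows from $nc_n=\sum_{j=1}^njl_jc_{n-j}$. The coefficients with $n\le16$ are rational functions of $p$ determined by $d(0),\dots,d(19)$. Table~\ref{tab:coef} lists them.

\begin{table}[ht]
\caption{Coefficients of $u$ and $\lambda$, each correct to within one unit in its last place.}\label{tab:coef}
\begin{tabular}{rrr@{\qquad\qquad}rrr}
\toprule
$n$&$c_n$&$l_n$&$n$&$c_n$&$l_n$\\
\midrule
0&$2.9794779$&&&&\\
1&$-1.6132766$&$-0.5414629$&9&$1.29$&$0.76$\\
2&$2.9275225$&$0.8359712$&10&$1.16$&$0.34$\\
3&$-1.8221056$&$-0.1324467$&11&$0.50$&$-0.29$\\
4&$1.3646862$&$-0.0892377$&12&$0.13$&$0.00$\\
5&$1.1006900$&$0.6629480$&13&$0.49$&$0.29$\\
6&$0.3571457$&$0.3426640$&14&$1.26$&$0.02$\\
7&$-0.0251221$&$-0.3988248$&15&$1.75$&$0.20$\\
8&$0.6237225$&$0.0344226$&16&$1.54$&$0.77$\\
\bottomrule
\end{tabular}
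\end{table}

With $\sigma_0=3^{-1/2}$, the table gives
\begin{equation}\label{eq:sums}
\begin{aligned}
 \sum_{n=1}^{16}|l_n|(4/5)^n&<1.69,&\qquad\sum_{n=1}^{16}|l_n|\sigma_0^n&<0.7,\\
 \sum_{n=8}^{16}|c_n|\sigma_0^{n-8}&<2.1,&\sum_{n=8}^{16}|l_n|\sigma_0^{n-8}&<0.7.
\end{aligned}
\end{equation}
The entries with $n\ge9$ are used only through these four inequalities.

\subsection{A bound on a large disc}
\begin{lemma}\label{lem:disc}
On $|\eta|\le4/5$ the function $u$ is holomorphic and $|u|<25.5$.
\end{lemma}
\begin{proof}
In the $x$-plane this is the disc with diameter $[-4/9,4]$. Write $L=a+ib$ with $a\ge0$, and put $R=|L|^2$. The disc is described by
\begin{equation}\label{eq:disc}
 \tfrac9{64}R^2\le1+a^2-b^2=1+R-2b^2.
\end{equation}
Maximizing over $R$ gives $b^2\le25/18$, so $\cos b>0.382$. Since $\frac9{64}R^2\ge\frac R4-\frac19$, we also have $b^2\le\frac89+\frac35a^2$. This yields $|b|\le\sqrt{8/9}+0.32a^2$ and $\cos b\ge0.5875-0.32a^2$. Use the last bound with $e^a\ge1+a$ for $a\le2/3$, and the first bound for $a\ge2/3$. In both cases
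\[
 3\Re y=3\pi e^a\cos b\ge5.53+2a.
\]
Consequently
\begin{equation}\label{eq:ybound}
 |y^je^{-ky}|\le\pi^je^{-5.53k/3}\qquad(0\le j\le2,\ k\ge3).
\end{equation}
As $|z|\le3/(2\pi)<0.4775$, we get $|\varepsilon|<0.11$. By \eqref{eq:split}, $s$ has no zero in the disc, so $u$ is holomorphic there.

It remains to bound $u$ on the boundary. There $8/9\le R\le8$ and \eqref{eq:disc} is an equality. If $R\le56/9$, then $b^2\ge8/9$ and $|1-z|\ge\sin|b|>0.8$. Otherwise $a>2$, and again $|1-z|>0.8$. We have
\[
 L^3\chi''=\frac94-\pi(1+L)e^{-L}+\frac z{1-z}+\frac{Lz}{(1-z)^2}
\]
and $|(1+L)e^{-L}|^2\le1+R$. Hence
\[
 |\chi''|\le R^{-3/2}\bigl(2.25+\pi\sqrt{1+R}+0.6+0.75\sqrt R\bigr)<9.4.
\]
The function $(1-z)^{-1}$ and its first two $L$-derivatives are bounded by $1.25$, $0.75$ and $1.38$. Differentiating $\varepsilon$ termwise and using \eqref{eq:ybound}, we obtain
\[
 |\varepsilon|<0.076,\qquad|\partial_L\varepsilon|<0.75,\qquad|\partial_L^2\varepsilon|<8.2.
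\]
Thus $|\ell''|=|L^{-2}\partial_L^2\ell-L^{-3}\partial_L\ell|<11.7$. Finally $|M|\le M(4)<4.33$. The lemma follows from \eqref{eq:usplit} and the maximum principle.
\end{proof}

\subsection{Cauchy remainder}
Let $U_n$ and $\Lambda_n$ be the Taylor polynomials in $\eta$ of degree $n$ of $u$ and $\lambda$. Let $|\eta|\le\sigma\le\sigma_0$. By Lemma~\ref{lem:disc}, Parseval's identity and the Cauchy--Schwarz inequality,
\[
 |u-U_{16}|\le25.5\,\frac{(5\sigma/4)^{17}}{\sqrt{1-25/48}}\le1700\sigma^{17}.
\]
For $\lambda$ we have no bound on the large disc, so we compare $u$ with $e^{\Lambda_{16}}$. Their difference is $O(\eta^{17})$. On $|\eta|\le4/5$ it is at most $25.5+2.98e^{1.69}<42$ in modulus. The Schwarz lemma and \eqref{eq:sums} give, for $|\eta|\le\sigma$,
\[
 |ue^{-\Lambda_{16}}-1|\le\frac{42(5\sigma/4)^{17}}{2.979\,e^{-0.7}}\le1261\sigma^{17}<0.111.
\]
So $u$ has no zero in $|\eta|\le\sigma_0$. In particular $u>0$ on $[0,1/2]$. Also $|\lambda-\Lambda_{16}|\le1400\sigma^{17}$. Using \eqref{eq:sums} again,
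\begin{equation}\label{eq:AB}
\begin{aligned}
 |u-U_7|&\le A(\sigma):=2.1\sigma^8+1700\sigma^{17},\\
 |\lambda-\Lambda_7|&\le B(\sigma):=0.7\sigma^8+1400\sigma^{17}.
\end{aligned}
\end{equation}

Our model for $v$ is the following polynomial, whose decimal coefficients are exact:
\begin{equation}\label{eq:V}
\begin{aligned}
 V={}&3.2041+10.8486\eta-20.3596\eta^2+3.0540\eta^3+50.1030\eta^4\\
 &-40.0943\eta^5-71.1782\eta^6+150.7714\eta^7-98.1451\eta^8+22.3342\eta^9.
\end{aligned}
\end{equation}
Each coefficient is within $10^{-4}$ of the corresponding coefficient of $2U_7-\Lambda_7''$. The two polynomials therefore differ by at most $10^{-3}$ on $|\eta|\le1$, that is, on $\Re x\ge-1/2$.

Fix $0<x\le1/2$ and take $\sigma^2=x/(1+x)$. In the $x$-plane, the set $|\eta|\le\sigma$ is the disc with center $x$ and radius $\rho=\sigma/(1-\sigma^2)$. Cauchy's estimates give
\begin{equation}\label{eq:err}
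 |(v-V)^{(j)}(x)|\le\frac{2\,j!\,A(\sigma)}{\rho^j}+\frac{(j+2)!\,B(\sigma)}{\rho^{j+2}}+\frac{2^jj!}{1000}.\end{equation}
For $j=0$ we may replace $A(\sigma)$ by $A(\sigma^2)$. The function $\sigma^n\rho^{-k}$ increases as long as $\sigma^2\le(n-k)/(n+k)$. For $x\le1/8$ and $j\le4$, every term of \eqref{eq:err} is thus nondecreasing. For $x\le1/2$ and $j\in\{0,1,2,4\}$ the only exception is $504\sigma^8\rho^{-6}$, which never exceeds $28.6$.

Evaluation at the right endpoints gives Table~\ref{tab:err}, which extends to $x=0$ by continuity. In it, $e_j$ bounds $|(v-V)^{(j)}|$ and $e_\omega$ bounds $|\omega-\Omega|$, where
\[
 \Omega=2\mu V'''+V^{(4)}.
\]
The entries have been enlarged so that they also absorb the rounding in Table~\ref{tab:sign}.

\begin{table}[ht]
\caption{Error bounds from \eqref{eq:err}.}\label{tab:err}
\begin{tabular}{lcrrrr}
\toprule
range&$\mu$&$e_0$&$e_1$&$e_2$&$e_\omega$\\
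\midrule
$[0,1/8]$&$5/2$&0.004&0.02&0.17&43\\
$[1/8,1/4]$&0&0.02&0.12&0.76&70\\
$[1/4,1/3]$&0&0.07&0.34&1.84&123\\
$[1/3,3/7]$&0&0.19&0.91&4.11&198\\
$[3/7,1/2]$&0&0.36&1.63&6.58&255\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Sign check}
Differentiate \eqref{eq:V}. With coefficients rounded to integers,
\begin{align*}
 (1+x)^{13}V^{(4)}\approx{}&-744-25255x-85274x^2+139962x^3-69105x^4\\
 &+1716x^5+7440x^6+662x^7-562x^8,\\
 (1+x)^{14}V^{(5)}\approx{}&-15587+132514x+1357901x^2-1676042x^3\\
 &+630526x^4+30906x^5-47443x^6-8467x^7+2809x^8,
\end{align*}
and
\begin{multline*}
 (1+x)^{14}(5V^{(4)}+V^{(5)})\approx-19306+2520x+805255x^2-1402600x^3\\
 +984813x^4-306036x^5-1662x^6+32041x^7+3310x^8-2809x^9.
\end{multline*}
Grouping neighboring terms shows that the first polynomial is negative on $[0,1/2]$, the second is positive on $[1/8,1/2]$, and the third is negative on $[0,1/8]$. At $x=1/2$ we have $V'''>16$, $V''<-2$ and $V'>1$. Hence, on $[0,1/2]$, the function $V$ increases, while $V'$ and $-V''$ are positive and decrease. Also, $\Omega$ decreases on $[0,1/8]$ when $\mu=5/2$, and increases on $[1/8,1/2]$ when $\mu=0$.

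Let $[a,b]$ be a cell between consecutive nodes of Table~\ref{tab:sign}. Using the tabulated values, set
\begin{equation}\label{eq:corner}
\begin{aligned}
 v_-&=V(a)-e_0,&\qquad\alpha_+&=V'(a)+e_1,\\
 \beta_-&=-V''(b)-e_2,&\omega_-&=\min\{\Omega(a),\Omega(b)\}-e_\omega .
\end{aligned}
\end{equation}
On the cell, $v\ge v_-$, $|\alpha|\le\alpha_+$, $\beta\ge\beta_-$ and $\omega\ge\omega_-$. Regarding \eqref{eq:S} as a function of four independent variables, we claim that
\begin{equation}\label{eq:mono}
 S_\mu(v,\alpha,\beta,\omega)\ge S_\mu(v_-,\alpha_+,\beta_-,\omega_-).
\end{equation}

On the cells with $\mu=5/2$ we have $v\ge3.2$, $5\le\alpha\le11$ and $29\le\beta\le63$. In this region
\begin{align*}
 \partial_vS_\mu&\ge24v^2-25v+10\beta-30\alpha>0,\\
 \partial_\alpha S_\mu&=-16\alpha-30v+5(\beta-\tfrac52\alpha)/v<0.
\end{align*}
So we may first replace $(v,\alpha)$ by $(v_-,\alpha_+)$. By the table,
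\[
 \beta-\tfrac52\alpha_+\le-V''(a)+e_2-\tfrac52V'(a)<36.
\]
Hence $\partial_\beta S_\mu=10v_--\frac{25}4-2(\beta-\frac52\alpha_+)/v_->0$, and we may replace $\beta$ by $\beta_-$. On the cells with $\mu=0$ we have $v>4$ and $-5<\beta<31$. There $S_0$ increases with $v$ and $\beta$ and decreases with $|\alpha|$. This proves \eqref{eq:mono}.

\begin{table}[ht]
\caption{Rounded values of the model. The last column is a lower bound for the right side of \eqref{eq:mono} on the cell ending at that node.}\label{tab:sign}
\begin{tabular}{clrrrrr}
\toprule
$\mu$&$x$&$V$&$V'$&$-V''$&$\Omega$&$S_\mu>$\\
\midrule
$5/2$&0&3.204&10.849&62.42&$895.0$&\\
&0.01&3.310&10.241&59.18&$715.1$&20\\
&0.02&3.409&9.665&56.03&$560.0$&30\\
&0.03&3.503&9.120&52.98&$427.2$&43\\
&0.04&3.592&8.605&50.03&$314.1$&57\\
&0.05&3.675&8.119&47.20&$218.5$&73\\
&0.065&3.792&7.441&43.18&$103.3$&31\\
&0.08&3.899&6.822&39.42&$16.4$&65\\
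&0.1&4.028&6.080&34.82&$-64.9$&55\\
&$1/8$&4.169&5.275&29.72&$-125.6$&69\\
\midrule
0&$1/8$&4.169&5.275&29.72&$-1076.3$&\\
&0.16&4.337&4.344&23.70&$-935.1$&17\\
&0.2&4.493&3.510&18.21&$-766.0$&161\\
&$1/4$&4.648&2.736&13.04&$-575.4$&289\\
&$1/3$&4.838&1.904&7.44&$-339.5$&242\\
&$3/7$&4.992&1.381&3.93&$-179.0$&193\\
&$1/2$&5.082&1.157&2.45&$-109.7$&93\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We have seen that $u>0$. Table~\ref{tab:coef} and \eqref{eq:AB} with $\sigma=1/3$ give $u<4$. By \eqref{eq:corner}, $v\ge3.2$ and $\beta\ge-4.13$ on $[0,1/2]$. Then \eqref{eq:u23} gives $u_2>5>u$, and so $N>0$. Finally, $u_3>0$ by \eqref{eq:square}, \eqref{eq:mono} and the last column of Table~\ref{tab:sign}.
\end{proof}

\section{Continuation: first theta summand and tail}
\begin{proposition}[Remaining range]\label{prop:global}
For $x\ge1/2$ we have $u_0,u_1,u_3>0$ and $u_2>u_0$.
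\end{proposition}

\subsection{The first summand}
Recall that, for $j>0$,
\[
 e^{-j\sqrt{2x}}=\frac j{\sqrt{2\pi}}\int_0^\infty\tau^{-3/2}e^{-j^2/(2\tau)}e^{-x\tau}\,\D\tau .
\]
Expand $-\log(1-z)$ in powers of $e^{-L}$ and use $(-L)''=(2x)^{-3/2}$. For $\Re x>0$ this gives
\begin{equation}\label{eq:Laplace}
 \chi''(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\tau^{1/2}\,\nu\bigl(e^{-1/(2\tau)}\bigr)e^{-x\tau}\,\D\tau,
\end{equation}
where
\[
 \nu(q)=\frac94-\pi q+\sum_{j\ge1}\Bigl(\frac3{2\pi}\Bigr)^jq^{j^2}.
\]

\begin{lemma}\label{lem:nu}
For $0\le q\le1$ we have $-10^{-3}<\nu(q)\le9/4$.
\end{lemma}
\begin{proof}
The series is at most $q$, which gives the upper bound. The function $\nu$ is convex, and
\[
 \nu(0.95)>0,\qquad-0.0004<\nu(0.97)<0,\qquad0<\frac{\D\nu}{\D q}(0.97)<0.012.
\]
Thus $\nu>0$ on $[0,0.95]$. On $[0.95,1]$ the tangent at $0.97$ gives the lower bound.
\end{proof}

By \eqref{eq:Laplace} and Lemma~\ref{lem:nu}, each function
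\begin{equation}\label{eq:CM}
 (-1)^j\chi^{(j+2)}(x)+10^{-3}(2j+1)!!\,L^{-2j-3}\qquad(j\ge0)
\end{equation}
is positive and decreasing for $x>0$. To bound $\chi^{(j+2)}$ on $[1/2,\infty)$ we therefore need only $K_j=(-1)^j\chi^{(j+2)}(1/2)$. This is the value of $(-L^{-1}\partial_L)^{j+2}\chi$ at $L=1$.

\subsection{Tail derivatives}
Let $x\ge1/2$ and $|\tilde x-x|\le0.3$. Let $\tilde L$ and $\tilde y$ be the values of $L$ and $y$ at $\tilde x$. The binomial series gives $|\tilde L-L|\le1-\sqrt{0.4}<1/2$.

If $\zeta=a+ib$ and $|\zeta|\le1/2$, then $-\log\cos b\le b^2\le|\zeta|-|a|$, so that $\Re e^\zeta\ge e^{-|\zeta|}$. Hence $\Re\tilde y\ge\pi e^{\sqrt{0.4}}>5.913$, and \eqref{eq:split} gives $|\ell(\tilde x)|<4\cdot10^{-7}$. Therefore
\[
 |\ell^{(n)}(x)|\le4\cdot10^{-7}\,n!\,(0.3)^{-n}.
\]
Combining this with \eqref{eq:usplit} and \eqref{eq:CM}, we get
\begin{equation}\label{eq:two}
 -\delta_j\le(-1)^j(u-M)^{(j)}\le K_j+\delta_j\qquad(x\ge1/2).
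\end{equation}
The constants are as follows; each $K_j$ is correct to within one unit in its last place.
\[
\begin{array}{c|ccccccc}
 j&0&1&2&3&4&5&6\\\hline
 K_j&0.41010&0.44320&0.9325&3.033&13.37&73.9&497\\
 \delta_j&0.0011&0.0031&0.0162&0.125&1.35&19.7&382
\end{array}
\]

\subsection{Completion of the proof of part (i)}
By \eqref{eq:M}, $M'\ge M'(1/2)>0.449>K_1+\delta_1$, so $u$ increases on $[1/2,\infty)$. Thus
\[
 u\ge u(1/2)\ge2\pi/e+K_0-10^{-5}>2.72.
\]
Formula \eqref{eq:M} also gives $0<M^{(j+1)}\le M^{(j)}/(2j+5)$, and \eqref{eq:two} gives $M<1.001u$. For $a_j=u^{(j)}/(j!\,u)$ we now obtain from \eqref{eq:two}
\[
\begin{gathered}
 0<a_1\le0.21,\qquad|a_2|\le0.2,\qquad|a_3|\le0.2,\\
 -0.03\le a_4\le0.23,\qquad|a_5|\le0.3,\qquad|a_6|\le0.5 .
\end{gathered}
\]
The numbers $m_n=\lambda^{(n)}/(n-1)!$ satisfy $m_n=na_n-\sum_{j=1}^{n-1}m_ja_{n-j}$. The triangle inequality yields
\[
 |\lambda''|\le0.45,\qquad|\lambda'''|\le1.48,\qquad|\lambda^{(4)}|\le7.24,\qquad|\lambda^{(6)}|\le480.
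\]
We also have the one-sided bound
\[
 \lambda^{(4)}=24\bigl(a_4-a_1a_3-\tfrac12a_2^2+a_1^2a_2-\tfrac14a_1^4\bigr)\ge-2.44 .
\]
Since $v=2u-\lambda''$, it follows that $v\ge4.99$ and $u\le0.55v$, and then that
\[
 |\alpha|\le0.53v,\qquad-0.94v\le\beta\le1.9v,\qquad v^{(4)}\ge-98v .
\]
By \eqref{eq:u23}, $u_2\ge2v-0.94>u$. By \eqref{eq:S},
\[
 S_0/v\ge8v^2-11.7v-102>0,
\]
so $u_3>0$ by \eqref{eq:square}. This proves Proposition~\ref{prop:global}. Together with Proposition~\ref{prop:local}, it gives Theorem~\ref{thm:main}(i).

\section{Failure at the fifth level}\label{sec:five}
By part (i), $f_4=64f_3^2u_3>0$. Re-expanding the entries $n\le8$ of Table~\ref{tab:coef} in powers of $x$ gives the following series. Each coefficient is correct to within one unit in its last place.
\begin{equation}\label{eq:jets}
\begin{aligned}
 u_0={}&2.9795-1.6133x+4.5408x^2+O(x^3),\\
 u_1={}&3.20409+10.84856x-31.20815x^2+54.6217x^3\\
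 &-30.986x^4-129.895x^5+485.21x^6+O(x^7),\\
 N={}&383.47-1058.96x+3479.5x^2-4249.4x^3-4102x^4+O(x^5),\\
 u_2={}&37.352-356.09x+3049.7x^2+O(x^3),\\
 u_3={}&2.295+1.66x+208.9x^2+O(x^3).
\end{aligned}
\end{equation}
Hence $(\log u_3)''(0)>180$, and
\[
 \boxed{\qquad u_4(0)=2u_3(0)-(\log u_3)''(0)<-175.\qquad}
\]
This proves Theorem~\ref{thm:main}(ii).

\section{All levels for $t\ge1$}\label{sec:all}
We iterate \eqref{eq:rec} on shrinking complex neighborhoods. Shrinking discs are used in the same way for the discrete log-concavity operator by Liu and Mao \cite{LM2026} and by Xie, Zhang and Zhang \cite{XZZ2026}.

Let $D_d$ be the set of complex $x$ at distance less than $d$ from $[8,\infty)$. If $x_0\ge8$, then $|x-x_0|^2\ge2x_0(|x|-\Re x)\ge16(\Im L)^2$. On $D_{5.2}$ we thus have $|\Im L|\le1.3$ and $\Re L\ge\sqrt{5.6}$. It follows that $\Re y>8.9$ and $|\ell|<10^{-10}$ there, so $|\ell''|<10^{-8}$ on $D_5$. By \eqref{eq:Laplace} and Lemma~\ref{lem:nu}, $|\chi''|\le\frac94\cdot6^{-3/2}<0.154$ on $D_5$.

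The function $M$ is a constant multiple of $L^{-3/2}I_{3/2}(L)$, and the Bessel function $J_{3/2}$ has only real zeros. Hence $M=M(0)\prod_n(1+x/x_n)$ with all $x_n>0$. From \eqref{eq:M}, $\sum x_n^{-2}=\frac1{25}-\frac1{35}$. On $D_5$ we have $\Re x>3$, and therefore
\[
 |M|\ge M(3)>3.6,\qquad|(\log M)''|<0.0115 .
\]

Write $u_k=2^kM(1+g_k)$, and let $\kappa_k$ be the supremum of $|g_k|$ on $D_{5(4/5)^k}$. By \eqref{eq:usplit}, $\kappa_0<0.043$. Suppose that $g_0,\dots,g_k$ are holomorphic on their respective domains and that $\kappa_0,\dots,\kappa_k\le0.3$. Then
\[
 g_{k+1}=g_k-\frac{(\log M)''+(\log(1+g_k))''}{2^{k+1}M}
\]
is holomorphic. For $j\le k$ we have $|\log(1+g_j)|\le1.2\kappa_j$. Cauchy's estimate with radius $(4/5)^j$ gives
\[
 \kappa_{j+1}\le\Bigl(1+\frac13\Bigl(\frac{25}{32}\Bigr)^j\Bigr)\kappa_j+\frac{0.0032}{2^{j+1}} .
\]
Hence $\kappa_{k+1}\le(0.043+0.0032)e^{32/21}<0.3$, which closes the induction. We conclude that
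\[
 \boxed{\qquad u_k(x)\ge0.7\cdot2^kM(x)>0\qquad(k\ge0,\ x\ge8).\qquad}
\]
This proves Theorem~\ref{thm:main}(iii).

\section{Sign regularity, Tur\'an consequence and scope}
Put $\epsilon_n=(-1)^{n(n-1)/2}$.

\begin{theorem}[Exact order of sign regularity]\label{thm:RR}
Let $n\le4$, $0<a_1<\dots<a_n$ and $0<b_1<\dots<b_n$. Then
\[
 \epsilon_n\det\bigl[s(a_i+b_j)\bigr]_{i,j=1}^n>0 .
\]
For $n=5$ the left side is negative for some choice of the points.
\end{theorem}
\begin{proof}
Let $H_0=1$ and $H_n=\epsilon_n\det[s^{(i+j)}]_{i,j=0}^{n-1}$. Sylvester's identity gives $H_{n+1}H_{n-1}=H_n^2\tau_n$, where $\tau_n=-(\log H_n)''$. Hence
\[
 \tau_{n+1}=2\tau_n-\tau_{n-1}-(\log\tau_n)''.
\]
It follows that $\tau_1=u_0$, $\tau_2=u_1$ and $\tau_3=u_2-u_0$. These are positive by Propositions~\ref{prop:local} and~\ref{prop:global}, so $H_1,\dots,H_4>0$ on $[0,\infty)$.

We now use the Wronskian criterion \cite[Chapter~2, \S2]{Karlin1968}. Suppose that a smooth kernel $K$ on a product of open intervals satisfies $\epsilon_n\det[\partial_a^i\partial_b^jK]_{i,j=0}^{n-1}>0$ everywhere, for all $n\le n_0$. Then each of its ordered minors of size $n\le n_0$ has strict sign $\epsilon_n$. This gives the first assertion.

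From \eqref{eq:jets}, $2\tau_3(0)-\tau_2(0)<65.6$ and $(\log\tau_3)''(0)>70.5$. Thus $H_5<0$ near the origin. The second assertion follows by letting the points coalesce there.
\end{proof}

Let $\gamma_k=\frac{k!}{(2k)!}\int_0^\infty r^{2k}\Phi(r)\,\D r$, and define
\[
 T_k=\gamma_k^2-\gamma_{k-1}\gamma_{k+1},\qquad E_k=T_k^2-T_{k-1}T_{k+1}.
\]
Level two implies the double Tur\'an inequalities $E_k\ge0$ \cite[Theorem~2.4]{CD2000}. A standard composition argument (compare \cite{Karlin1968,Nuttall2011}) takes this one step further. By the beta integral,
\[
 \gamma_{i+j}=\frac{\sqrt\pi}{2\cdot4^{i+j}}\int_0^\infty\!\!\int_0^\infty s(a+b)\,\frac{a^{i-3/4}\,b^{j-3/4}}{\Gamma(i+\frac14)\Gamma(j+\frac14)}\,\D a\,\D b .
\]
Generalized Vandermonde determinants are positive. By Theorem~\ref{thm:RR} and the integral Cauchy--Binet formula, every minor of $[\gamma_{i+j}]$ of size $n\le4$ therefore has strict sign $\epsilon_n$.

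Put $G_n(k)=\epsilon_n\det[\gamma_{k-n+1+i+j}]_{i,j=0}^{n-1}$. Sylvester's identity gives $E_k=\gamma_kG_3(k)$ and
\[
 G_3(k)^2-G_3(k-1)G_3(k+1)=G_2(k)G_4(k)>0.
\]
So $(E_k)$ is a product of two positive, strictly log-concave sequences. We obtain the triple Tur\'an inequalities
\[
 E_k^2-E_{k-1}E_{k+1}>0\qquad(k\ge3).
\]

The number of levels in Theorem~\ref{thm:main}(i) and the order in Theorem~\ref{thm:RR} are best possible. The threshold $t=1$ in Theorem~\ref{thm:main}(iii) has not been optimized. We draw no conclusion about the Riemann Hypothesis.

\section{Numerical inputs and reproducibility}
Every passage from finitely many numbers to an interval is justified in the text. The numbers were obtained by decimal arithmetic with guard digits, not by machine interval arithmetic, and no scripts accompany this paper. Apart from displayed elementary constants, a verifier needs the following.
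\begin{enumerate}
\item Table~\ref{tab:coef}, from \eqref{eq:wseries}. The substitution involves cancellation, so at least fifteen digits of $p$ should be carried.
\item The polynomial \eqref{eq:V} and the series \eqref{eq:jets}, from the entries $n\le8$ of that table.
\item Table~\ref{tab:err}, from \eqref{eq:err}, and Table~\ref{tab:sign}, which involves only rational arithmetic.
\item The three values in the proof of Lemma~\ref{lem:nu} and the constants $K_0,\dots,K_6$.
\end{enumerate}
The two ranges provide a consistency check at $x=1/2$. The local series with unrounded coefficients gives $U_{16}\approx2.72155383$, and the theta series \eqref{eq:usplit} independently gives $u\approx2.72155384$.

\end{document}
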